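# Bounds on the Excitation Spectrum of Doubly Bottom Baryons from Meson Spectroscopy in a Three-Body Flux-Tube Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds on the spin-averaged excitation energies of the $\Xi_{bb}$ and $\Omega_{bb}$ baryons in a three-body model with a Y-shaped flux tube and a relativistic light quark. No point-diquark or Born–Oppenheimer approximation is made, and no parameter is fitted. For $2.5\le m_b/m_c\le3.5$, every diquark excitation energy is at most the larger of $3/4$ of the corresponding charmonium spacing and $2^{-1/3}$ of the corresponding $B_c$ spacing. The Hamiltonian is also bounded below by a separable one whose diquark tension is $\tfrac12+\pi/(8\sqrt3)$ times the meson tension. With present meson data and stated parameter ranges, the $1P1s$ level lies 219–355 MeV above the ground state, and the $2S1s$ level at most 456 MeV above it. The recent flux-tube predictions of 443 and 573 MeV exceed these limits, while two quark-model predictions for $1P1s$ fall below the lower one.

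## I. INTRODUCTION

A doubly bottom baryon can be excited in two ways. The light quark can be excited relative to the $bb$ pair, as in a $B$ meson, or the pair can be excited internally. The second mode probes the confining force between two quarks inside a baryon.

Experiment has advanced quickly in the neighbouring sectors. LHCb has observed $\Xi_{cc}^{++}$, $\Xi_{cc}^{+}$ and $\Omega_{cc}^{+}$ [1]. In the $B_c$ family, the $2S$ states [2], the $1P$ structure [3] and the $B_c^*$ [4] have been seen. No doubly bottom baryon is known.

Jakhad and Rai [5] described $B$, $B_s$, $\Xi_{bb}$ and $\Omega_{bb}$ with a two-body flux-tube mass formula. They put the first orbital excitation of the diquark 443 MeV above the ground state. Quark models give 169 [6], 128 [7] and 221 MeV [8]. Song et al. [9] used quarkonium and $B_c$ data through empirical scaling relations. The tension inside the diquark is also unsettled. Its ratio to the meson tension is $1/\sqrt2$ in Ref. [5]. Nefediev [10] lists the choices $1/2$, $\sqrt3/2$ and $1$, and adopts $3/4$ after a variational test.

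The static $QQq$ energy has been computed on the lattice [11], and Soto and Tarrús Castellà [12] obtained a spectrum from lattice potentials at leading Born–Oppenheimer order. Kim [13] gave the expansion of the Y-string length for a small diquark. The classical rigorous results concern ground-state masses [14] or two-body spectra [15]. To our knowledge, the diquark excitation energies of the three-body problem have not been bounded by measured meson spacings.

We derive such bounds here. The lower bounds rest on Urysohn's inequality for convex bodies. For the upper bounds we show that the exact distribution of the $bb$ distance can be contracted onto that of a two-body problem. The idea of contracting one distribution onto another is due to Caffarelli [16], and its use for comparing spectra to Milman [17].

Section II defines the model and proves the bounds. Section III evaluates them and compares them with earlier predictions, and Section IV concludes. The appendices contain the geometric estimates and the contraction argument.

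## II. THEORETICAL FRAMEWORK

### 1. Mesons and the three-body Hamiltonian

Charmonium and $B_c$ are described by $\mathbf p^2/2\mu+V(r)$ with a common potential

$$V(r)=\sigma r+V_C(r),\qquad V_C'(r)=\alpha(r)/r^2 .\tag{1}$$

Here $\sigma$ is the tension itself, called $T$ in Ref. [5]. We assume that $\alpha>0$ is nondecreasing and that $\alpha(r)/\sqrt r$ is nonincreasing. This covers every Cornell potential and allows a running coupling. The spin-averaged $nL$–$1S$ spacings are denoted by $\Delta^{\psi}_{nL}$ and $\Delta^{B_c}_{nL}$.

In the baryon, let $\mathbf r$ be the separation of the $b$ quarks and $\mathbf x$ the position of the light quark relative to their midpoint. The conjugate momenta are $\mathbf p$ and $\mathbf k$, and $m=m_b$. The length of the flux tube is

$$\mathcal L(\mathbf r,\mathbf x)=\min_{\mathbf z}\left(|\mathbf z-\tfrac12\mathbf r|+|\mathbf z+\tfrac12\mathbf r|+|\mathbf z-\mathbf x|\right).\tag{2}$$

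It satisfies $r\le\mathcal L\le r+x$, and $|\partial\mathcal L/\partial r|\le1$ at fixed $\hat{\mathbf r}$ and $\mathbf x$. Up to a constant, which cancels in excitation energies,

$$H=\frac{\mathbf p^2}{m}+\frac12V_C(r)+\sigma(\mathcal L-x)+h,\qquad h=T(\mathbf k)+U(x)+\sigma x .\tag{3}$$

The operator $h$ describes a heavy–light meson with heavy mass $2m$. The kinetic energy $T$ is either $\sqrt{\mathbf k^2+m_q^2}+\mathbf k^2/4m$ with any $m_q\ge0$, or $\mathbf k^2/2\mu_q$. The short-range attraction $U$ is any nondecreasing function that is bounded above and no more singular than $1/x$. Spin forces and the inertia of the tube are omitted.

The spectrum of $H$ is discrete. Its ground state $\psi$, of energy $E_0$, is unique and positive. It is therefore invariant under rotations and under the two symmetries $\mathbf r\to-\mathbf r$ and $\mathbf x\to-\mathbf x$.

We write $\Delta(nL1s)$ for the excitation energy of the $n$th level with total orbital momentum $L$, parity $(-1)^L$ in $\mathbf r$ and even parity in $\mathbf x$. We write $\Delta(1S1p)$ for that of the lowest level odd in $\mathbf x$. The reference diquark Hamiltonians are

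$$d(g)=\frac{\mathbf p^2}{m}+\frac12V_C(r)+g\sigma r,\tag{4}$$

with levels $\varepsilon_{nL}(g)$ and spacings $\delta_{nL}(g)=\varepsilon_{nL}(g)-\varepsilon_{1S}(g)$.

### 2. Baryons with an unexcited diquark

The relevant angular function, which also appears in the expansion of Ref. [13], is

$$\ell(c)=\begin{cases}\frac{\sqrt3}{2}\sqrt{1-c^2},&|c|\le\frac12,\\[2pt]1-\frac12|c|,&|c|\ge\frac12.\end{cases}$$

Two of its averages enter:

$$g_0=\int_0^1\!\ell\,dc=\frac12+\frac{\pi}{8\sqrt3}\simeq0.7267,\qquad g_1=\left(\int_0^1\!\frac{dc}{\ell^{3}}\right)^{-1/3}=\left(\frac9{28}\right)^{1/3}\simeq0.6850 .$$

Appendix A proves two inequalities that hold at all separations:

$$\mathcal L\ge\mathbf n\cdot\mathbf x+r\,\ell(\mathbf n\cdot\hat{\mathbf r})\quad\text{for every unit vector }\mathbf n,\tag{5}$$

$$\overline{\mathcal L}\le x+g_0r+\frac{r^2}{17x}.\tag{6}$$

The bar denotes the average over the relative direction of $\mathbf r$ and $\mathbf x$.

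Let $e_s$ and $e_p$ be the lowest even and odd eigenvalues of $h$. Let $\xi$ be an upper bound for $\langle1/x\rangle$ in these two states, and define

$$\eta=\frac{3\sigma\xi}{17\,m\,\delta_{1P}(g_0)},\qquad \eta'=(g_0-g_1)\,\sigma\sqrt{\frac{3}{m\,\delta_{1P}(g_1)}} .\tag{7}$$

**Theorem 1.** As quadratic forms,

$$H\ge d(g_0)+e_s,\qquad H\ge\varepsilon_{1S}(g_1)+h .\tag{8}$$

Moreover,

$$0\le E_0-\varepsilon_{1S}(g_0)-e_s\le\eta,\tag{9}$$

$$-\eta-\eta'\le\Delta(1S1p)-(e_p-e_s)\le\eta .\tag{10}$$

*Proof.* We use two standard results.

- **Urysohn's inequality [18].** If the support function $\max_{\mathbf x\in K}\mathbf n\cdot\mathbf x$ of a compact convex set $K\subset\mathbb R^3$ has average $w$ over unit vectors $\mathbf n$, the volume of $K$ is at most $4\pi w^3/3$.
- **Rearrangement [19].** Replacing $\chi$ by its symmetric decreasing rearrangement $\chi^*$ preserves the norm and does not increase $\langle\mathbf k^2\rangle$ or $\langle\sqrt{\mathbf k^2+m_q^2}\rangle$. Also, $\int_K|\chi|^2$ is at most the integral of $|\chi^*|^2$ over the centred ball with the volume of $K$. Hence the expectation of a nondecreasing radial potential does not increase.

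Fix $\mathbf r$. The length (2) is convex in $\mathbf x$, so $K_t=\{\mathbf x:\mathcal L\le t\}$ is convex. If it is nonempty, Eq. (5) shows that its support function has average at most $t-g_0r$. Its volume is therefore at most that of the ball $x\le t-g_0r$. For normalized $\chi(\mathbf x)$,

$$\int\mathcal L\,|\chi|^2=\int_0^\infty\!dt\left(1-\int_{K_t}|\chi|^2\right)\ge\int(x+g_0r)\,|\chi^*|^2 .$$

Thus $T+U+\sigma\mathcal L\ge e_s+g_0\sigma r$ for every $\mathbf r$. This gives the first inequality in (8).

Now fix $\mathbf x$ and take $\mathbf n=\hat{\mathbf x}$ in (5), so that $\mathcal L-x\ge r\ell$. The set $\{\mathbf r:r\ell\le t\}$ has the volume of a ball of radius $t/g_1$. Rearranging in $\mathbf r$ gives $\mathbf p^2/m+V_C/2+\sigma(\mathcal L-x)\ge\varepsilon_{1S}(g_1)$, which is the second inequality.

For upper bounds, take the product of the ground state of $d(g_0)$ and the eigenstate of $h$ with energy $e_s$ or $e_p$. By (6), its energy is at most

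$$\varepsilon_{1S}(g_0)+e_{s,p}+\sigma\xi\langle r^2\rangle/17 .$$

In the ground state of $d(g)$ the dipole sum rule gives $\langle r^2\rangle\le3/[m\,\delta_{1P}(g)]$ [20], so the last term is at most $\eta$. Using the ground state of $d(g_1)$ as a trial state for $d(g_0)$ gives, in the same way, $\varepsilon_{1S}(g_0)\le\varepsilon_{1S}(g_1)+\eta'$. Combining these estimates with (8) yields (9) and (10). ∎

### 3. Baryons with an excited diquark

Call a force $F(r)$ *regular* if $F$ is nonincreasing, $F(\infty)>0$ and $r^2F$ is nondecreasing. The forces in (1) and (4) are regular.

**Theorem 2.** For all $n$ and $L$,

$$\Delta(nL1s)\le\delta_{nL}(1).\tag{11}$$

For the first orbital excitation,

$$\delta_{1P}(g_0)-\eta\le\Delta(1P1s)\le\delta_{1P}(1).\tag{12}$$

*Proof.* Let $N(r)$ be the probability density of the distance $r$ in the exact state $\psi$. Introduce the cumulative probability $y=\int_0^rN$, its inverse $r_I(y)$, and $I(y)=N(r_I(y))$. Define $r_J(y)$ and $J(y)$ in the same way for the ground state of $d(1)$.

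The radial derivative of $V_C/2+\sigma\mathcal L$ never exceeds the regular force $\sigma+\alpha/2r^2$ of $d(1)$. Appendix B shows that this implies

$$I(y)\le J(y),\qquad r_I(y)\ge r_J(y)\qquad(0<y<1).\tag{13}$$

Consider the trial states $\Phi\psi$, with $\Phi=\gamma(y)\,Y_L(\hat{\mathbf r})$. Here $Y_L$ is a real spherical harmonic and $\gamma\in C^1$ has compact support in $(0,1)$. All terms of $H$ except $\mathbf p^2/m$ commute with $\Phi$, so

$$\langle\Phi\psi|H-E_0|\Phi\psi\rangle=\frac1m\int|\nabla\Phi|^2\psi^2 .$$

The distribution of $\mathbf r$ is isotropic. The Rayleigh quotient is therefore

$$\frac{\int_0^1\left[I^2\gamma'^2+L(L+1)\,\gamma^2/r_I^2\right]dy}{m\int_0^1\gamma^2\,dy}.\tag{14}$$

By (13), this does not decrease when $(I,r_I)$ is replaced by $(J,r_J)$. It then becomes the exact Rayleigh quotient of $d(1)-\varepsilon_{1S}(1)$ in the partial wave $L$. The min–max principle gives (11).

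On states odd in $\mathbf r$, Eq. (8) gives $H\ge\varepsilon_{1P}(g_0)+e_s$. Subtracting the upper bound on $E_0$ in (9) gives the left side of (12). ∎

In a quark–diquark model the states $\Phi\psi$ span exactly the tower $n_dL_d1s$. The bound (11) thus applies to that tower even when light-quark excitations lie between its members.

Neither constant in (12) can be improved over the class (3). To see this, take $U=0$ and $T=\mathbf k^2/2\mu_q$. As $\mu_q\to0$ we can let $\xi\to0$, and the $1P1s$ product state together with (6) shows that $\Delta(1P1s)\to\delta_{1P}(g_0)$. In the formal limit $\mu_q\to\infty$ we have $e_s\to0$, and $d(1)\le H\le d(1)+h$ shows that $\Delta(1P1s)\to\delta_{1P}(1)$.

### 4. Elimination of the potential

**Theorem 3.** Let $R=m_b/m_c$ lie in $[2.5,\,3.5]$. Then, for all $n$ and $L$,

$$\Delta(nL1s)\le\max\left\{\tfrac34\Delta^\psi_{nL},\ 2^{-1/3}\Delta^{B_c}_{nL}\right\},\qquad \Delta(nL1s)\le\tfrac78\Delta^\psi_{nL}.\tag{15}$$

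For $g=g_0$ and $g=g_1$ one has $\delta_{1P}(g)\ge(g^2/3.5)^{1/3}\Delta^\psi_{1P}$. In particular,

$$\Delta(1P1s)\ge0.5323\,\Delta^\psi_{1P}-\eta .\tag{16}$$

*Proof.* The proof of (11) also applies when the light quark is absent. If one confining two-body problem has a force nowhere larger than the regular force of another with the same mass, none of its spacings is larger.

For a meson with reduced mass $\mu$, set $u=2\mu/m<1$. By rescaling $r$, the operator $\mathbf p^2/m+ub^2V(br)$ has $ub^2$ times the spectrum of that meson. Its force,

$$ub^3\sigma+ub\,\frac{\alpha(br)}{r^2},\tag{17}$$

is regular. For $b\ge1$ our assumptions give $\alpha(r)\le\alpha(br)\le\sqrt b\,\alpha(r)$.

Choose $b=\max\{u^{-1/3},1/(2u)\}$. Then (17) is at least the force of $d(1)$, so

$$\delta_{nL}(1)\le\max\left\{u^{1/3},\frac1{4u}\right\}\Delta^{\rm meson}_{nL}.\tag{18}$$

For charmonium $u=1/R$, and the coefficient is at most $3/4$ for $2.5\le R\le3$ and at most $7/8$ on the whole range. For $B_c$ we have $u=2/(1+R)$, and the coefficient is at most $2^{-1/3}$ for $3\le R\le3.5$. With (11), this proves (15).

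Next take $u=1/R$ and $b=\min\{(gR)^{1/3},(R/2)^{2/3}\}$, which exceeds 1. Then $ub^3\le g$ and $ub^{3/2}\le\frac12$, so (17) is at most the force of $d(g)$. Hence

$$\delta_{1P}(g)\ge\min\left\{\frac{g^2}{R},\frac R{16}\right\}^{1/3}\Delta^\psi_{1P}.\tag{19}$$

Both entries are at least $g^2/3.5$, because $g_0^2/3.5<0.151<2.5/16$. Equation (12) now gives (16). ∎

## III. RESULTS AND DISCUSSION

### A. Meson inputs

Table I lists the inputs. The charmonium, $B_c$ and $B_c(2S)$ masses are from Ref. [21]. We use the $B_c^*$–$B_c$ splitting of 64.5 MeV [4] and the partially reconstructed $B_c^*(2S)$ peak at 6841.2 MeV [2].

**TABLE I.** Spin-averaged meson inputs (MeV).

| System | $1S$ mass | $1P-1S$ | $2S-1S$ |
|---|---|---|---|
| $c\bar c$ | 3068.7 | 456.6 | 605.3 |
| $B_c$ | 6322.8 | $\le447.2$ | 574.2 |

The four $B_c(1P)$ states are not resolved. LHCb finds peaks at 6704.8 and 6752.4 MeV [3]. In the usual interpretation the highest state decays through $B_c^*\gamma$ and feeds the lower peak, which places it near 6769 MeV. We assume only that the centroid does not exceed 6770 MeV.

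The range of $R$ contains the values 3.22 of Ref. [5] and 2.86 of Ref. [10]. The upper bounds (15) need no other parameter. For $\eta$ and $\eta'$ we take

$$\sigma\le0.2\ {\rm GeV}^2,\qquad m_b\ge4.4\ {\rm GeV},\qquad\xi\le0.7\ {\rm GeV}.$$

The last choice is supported by the inequality $\langle1/x\rangle\le\langle\mathbf k^2\rangle^{1/2}/(l+1)$ in the partial wave $l$, together with the value $\langle\mathbf k^2\rangle^{1/2}\approx0.62$ GeV found for $B$ and $B_s$ in Ref. [10]. Theorem 3 gives $\delta_{1P}(g_0)\ge243$ MeV and $\delta_{1P}(g_1)\ge233$ MeV. Hence $\eta\le24$ MeV and $\eta'\le15$ MeV.

### B. Doubly bottom baryons

Every Hamiltonian in this class whose potential reproduces Table I satisfies

$$\boxed{\,219\ {\rm MeV}\le\Delta(1P1s)\le355\ {\rm MeV},\qquad\Delta(2S1s)\le456\ {\rm MeV}\,}\tag{20}$$

for both $\Xi_{bb}$ and $\Omega_{bb}$. A small error in an input spacing moves a bound by less than that error. Fixing $R$ narrows the interval. For example, at $R=2\sqrt2$, Eqs. (18) and (19) give 234–323 MeV for $1P1s$.

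**TABLE II.** Spin-averaged diquark excitation energies of $\Xi_{bb}$ (MeV). The entries for Refs. [6–8] are computed from the masses compiled in Ref. [5]. Bold entries lie outside (20).

| Level | This work | Ref. [5] | Ref. [6] | Ref. [7] | Ref. [8] | Ref. [12] |
|---|---|---|---|---|---|---|
| $1P1s$ | 219–355 | **443** | **169** | **128** | 221 | $\approx260$ |
| $2S1s$ | $\le456$ | **573** | 243 | 224 | 316 | 402 |

The lattice-based results [12], which were not used as input, satisfy both bounds. The $1P1s$ values of Refs. [6, 7] come from different interactions and cannot be reproduced by any Hamiltonian in our class that fits charmonium.

The predictions of Ref. [5] exceed the upper limits by 88 and 117 MeV. They also exceed the limits of 400 and 530 MeV that follow from charmonium alone, so this conclusion does not depend on the $B_c(1P)$ assumption. Part of the excess has a simple origin. At fixed diquark speed $v=0.33$, the mass formula of Ref. [5] multiplies every internal diquark splitting by $(1+v^2)/\sqrt{1-v^2}\simeq1.175$. This turns 376 and 488 MeV into about 442 and 573 MeV.

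The upper bounds use little about the shape of the tube. They hold unchanged for the half-perimeter ansatz, whose radial derivative is also at most 1. An additional radial force of at most $\kappa\sigma$ multiplies (18) by at most $(1+\kappa)^{2/3}$. Reaching the values of Ref. [5] would require $\kappa\ge0.39$ on top of the largest pull that the tube can exert.

Absolute masses require the constant omitted from (3). With the ground-state centroids of Ref. [5], 10226 and 10311 MeV, we obtain Table III.

**TABLE III.** Spin-averaged masses (MeV).

| Baryon | $1P1s$ | $2S1s$ |
|---|---|---|
| $\Xi_{bb}$ | 10445–10581 | $\le10682$ |
| $\Omega_{bb}$ | 10530–10666 | $\le10767$ |

For these ground states the $\Xi_{bb}\bar K$ threshold is at 10697 MeV. The $\Omega_{bb}(1P1s)$ centroid lies at least 30 MeV below it, whereas Ref. [5] places the doublet above it, at 10735 and 10763 MeV.

For the light-quark excitation, Eq. (10) places $\Delta(1S1p)$ between 39 MeV below and 24 MeV above $e_p-e_s$. The latter can only be estimated. The $B$ spectrum of Ref. [5] has a spin-averaged $P$-wave gap of 404 MeV. The measured gaps to the narrow doublets are 473 MeV for $D$ and 420 MeV for $B$ [21]. A linear extrapolation of their difference in the inverse heavy mass lowers the 404 MeV to about 390 MeV at heavy mass $2m_b$.

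This estimate puts $1S1p$ at roughly 350–415 MeV, compared with 313 MeV in Ref. [5]. It indicates that the diquark excitation is the lower of the two, which reverses the order found there. Threshold effects, such as those suggested by the light beauty-strange state seen by LHCb [22], could shift individual $1S1p$ states and are outside the model.

## IV. CONCLUSION

We have bounded the diquark excitations of $\Xi_{bb}$ and $\Omega_{bb}$ directly in a three-body flux-tube model. Every such excitation is bounded above by charmonium and $B_c$ spacings. The ground-state energy agrees within 24 MeV with that of a separable model whose diquark tension, $0.7267\,\sigma$, follows from the geometry of the tube.

For $1P1s$, the interval 219–355 MeV replaces the spread of 128–443 MeV among the predictions in Table II. For $2S1s$ and higher diquark levels we have upper bounds only. The results apply to the Hamiltonians (3) and do not determine spin splittings or the absolute ground-state mass. An observed centroid well outside (20) would rule out the whole class in the stated parameter ranges.

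## APPENDIX A: LENGTH OF THE FLUX TUBE

*Proof of Eq. (5).* Let $\mathbf n_1+\mathbf n_2=\mathbf n$ with $|\mathbf n_i|\le1$. For every $\mathbf z$, the sum in (2) is at least

$$\mathbf n_1\cdot(\mathbf z+\tfrac12\mathbf r)+\mathbf n_2\cdot(\mathbf z-\tfrac12\mathbf r)+\mathbf n\cdot(\mathbf x-\mathbf z)=\mathbf n\cdot\mathbf x+\tfrac12(\mathbf n_1-\mathbf n_2)\cdot\mathbf r .$$

By symmetry take $c=\mathbf n\cdot\hat{\mathbf r}\ge0$. For $c\le\frac12$, choose $\mathbf n_{1,2}=\frac12\mathbf n\pm\frac{\sqrt3}2\mathbf e$, where $\mathbf e$ is the unit vector along the part of $\mathbf r$ perpendicular to $\mathbf n$. For $c\ge\frac12$, choose $\mathbf n_1=\hat{\mathbf r}$ and $\mathbf n_2=\mathbf n-\hat{\mathbf r}$, so that $|\mathbf n_2|^2=2-2c\le1$. In both cases the last term equals $r\ell(c)$. ∎

*Proof of Eq. (6).* By homogeneity set $x=1$ and $r=2a$. Write $c=|\hat{\mathbf x}\cdot\hat{\mathbf r}|$, $s=\sqrt{1-c^2}$ and

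$$q=\int_0^1(\mathcal L-1-2a\ell)\,dc .$$

It suffices to show $q\le7a^2/30$, since $7/120<1/17$.

Suppose first that $a\le1$. For $c\le\frac12$, the angle of the quark triangle at the light quark is at most $90^\circ$. The angles at the heavy quarks have cosines at least $-c$, so they are at most $120^\circ$. Torricelli's construction then gives

$$\mathcal L=\sqrt{(1+\sqrt3as)^2+3a^2c^2}\le1+2a\ell+\frac{3a^2c^2}{2+3a},$$

where we used $\sqrt3s\ge\frac32$. This range contributes at most $a^2/[8(2+3a)]$ to $q$.

For $c\ge\frac12$, put $\mathbf z$ at the nearer heavy quark, so that $\mathcal L\le2a+\sqrt{1+a^2-2ac}$. This range contributes at most

$$\frac{(1-a+a^2)^{3/2}-(1-a)^3}{3a}-\frac12+\frac{3a}8\le\frac{a^2}{24}\,(3+3a^2-a^3).$$

The inequality follows from $(1-w)^{3/2}\le(1-w)(1-w/2-w^2/8)$ with $w=a(1-a)$. Therefore

$$q\le\frac{a^2}{24}\left[3+3a^2-a^3+\frac3{2+3a}\right].$$

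The bracket is convex on $[0,1]$, with end values $4.5$ and $5.6$. Hence $q\le7a^2/30$.

For $a\ge1$, put $\mathbf z=\mathbf x$. Then $\overline{\mathcal L}\le2a+2/(3a)$, so $q\le0.547a-\frac13$. This is below $7a^2/30$ for all $a$, because $0.547^2<14/45$. ∎

## APPENDIX B: CONTRACTION OF THE DISTANCE DISTRIBUTION

We prove (13) whenever the potential in the first system has radial derivative at most $F$, where $F$ is the regular force of the two-body comparison problem. The first system may contain the light quark or not.

**Properties of $N$.** Regard $\phi(r)=r\psi$ as a function of $r$ with values in the Hilbert space of the remaining variables, so that $N=\|\phi\|^2$. Finite kinetic energy implies that $N$ is continuous and vanishes at $0$ and $\infty$. It has no other zero, since cutting $\phi$ there would produce a second ground state. Thus $I$ is positive on $(0,1)$ and vanishes at both ends, and $r_I(y)=\int_0^ydy'/I$. The same statements hold for $J$.

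**A differential inequality.** Let $\beta\ge0$ be smooth with compact support in $(0,\infty)$, and put $B(r)=\int_0^r\beta$. For $t\ge0$ define an outward deformation by

$$\phi_t\big(r+tB(r)\big)=\frac{\phi(r)}{\sqrt{1+t\beta(r)}} .$$

It preserves the norm and the expectation of every operator that acts only on $\mathbf x$. It does not increase the centrifugal energy of the pair. Since $F$ is nonincreasing, it raises the potential energy by at most $t\int BFN\,dr$. The radial kinetic energy becomes

$$\frac1m\int\Big\|\phi'-\frac{t\beta'\phi}{2(1+t\beta)}\Big\|^2\frac{dr}{(1+t\beta)^2},$$

whose derivative at $t=0$ is $-\frac1m\int\left(2\beta\|\phi'\|^2+\frac12\beta'N'\right)dr$.

The total energy cannot fall below $E_0$. Using $\|\phi'\|^2\ge N'^2/4N$, we obtain

$$\int\left(\beta\frac{N'^2}{N}+\beta'N'\right)dr\le2m\int dr\,\beta(r)\int_r^\infty FN\,dr' .$$

This says that $-N(\ln N)''\le2m\int_r^\infty FN$ in the sense of distributions. Since $dI/dy=(\ln N)'$ and $dy=N\,dr$, it is equivalent to

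$$-I^2I''\le S_I,\qquad S_I(y)=2m\int_y^1F\big(r_I(y')\big)\,dy' .\tag{B1}$$

For the comparison problem, the Schrödinger equation for the reduced ground state $f$ gives $(f'^2-ff'')'=-mFf^2$. Integrating from infinity gives the corresponding equality,

$$-J^2J''=S_J,\qquad S_J(y)=2m\int_y^1F\big(r_J(y')\big)\,dy' .\tag{B2}$$

**Comparison.** Let $\Lambda\ge1$. Two implications hold.

(i) *If $S_I\le\Lambda^3S_J$, then $I\le\Lambda J$.* On a maximal interval where $I>\Lambda J$, Eqs. (B1) and (B2) give

$$I''\ge-\frac{S_I}{I^2}\ge-\frac{\Lambda S_J}{J^2}=\Lambda J'' .$$

Then $I-\Lambda J$ is convex and vanishes at both ends of the interval. It cannot be positive there, so no such interval exists.

(ii) *If $I\le\Lambda J$, then $S_I\le\Lambda^2S_J$.* Indeed $r_I\ge r_J/\Lambda$, and regularity gives $F(r_I)\le F(r_J/\Lambda)\le\Lambda^2F(r_J)$.

The hypothesis of (i) holds for some finite $\Lambda$. The integrand of $S_I$ is nonincreasing, so $S_I(y)\le(1-y)S_I(0)$, while $S_J(y)\ge2m(1-y)F(\infty)$. Moreover, $S_I(0)$ is finite by Hardy's inequality, because $F\le{\rm const}\,(1+r^{-2})$.

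Applying (ii) and then (i) improves $I\le\Lambda J$ to $I\le\Lambda^{2/3}J$. Iteration gives $I\le J$, and hence $r_I\ge r_J$. ∎
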